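\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\classS}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\areacyl}{\operatorname{area}_{\mathrm{cyl}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title[Exact criteria for invariance of order]{Exact criteria for invariance of order\\ for finite-type entire functions}
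\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Epstein and Rempe-Gillen proved that the order of an entire function with finitely many singular values is preserved by topological equivalence, provided that the function has the \emph{area property}. Bishop showed that some hypothesis is needed. We replace the area property by a condition that is necessary and sufficient.

We also determine how complicated the combinatorics must be before invariance of order can fail. Each end of the graph that encodes the function is a string of finite pieces. For nondecreasing $s$, a bound $s(n)$ on the size of the $n$-th piece guarantees invariance of order if and only if $\log s(n)=o(\sqrt{\log n})$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function with maximum modulus $M(r,f)$, and set $\lambda_f(r):=\log\log M(r,f)$. The \emph{order} of $f$ is
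\[ \rho(f):=\limsup_{r\to\infty}\frac{\lambda_f(r)}{\log r}. \]
A sequence $r_n\to\infty$ along which this quotient tends to $\rho(f)$ will be called \emph{extremal}. If every sequence is extremal, then $f$ has \emph{regular growth}.

We work in the \emph{Speiser class} $\classS$, which consists of those $f$ whose set $S(f)$ of critical and finite asymptotic values is finite. Points of $\C\setminus S(f)$ are called \emph{regular values}. All functions in $\classS$ have order at least $1/2$.

\begin{defn}[Invariance of order]
Following Eremenko and Lyubich \cite{EL}, we call $f,g\in\classS$ \emph{topologically equivalent} if $\psi\circ f=g\circ\phi$ for some orientation-preserving homeomorphisms $\phi,\psi$ of $\C$. The order of $f$ is \emph{invariant} if $\rho(g)=\rho(f)$ for all such $g$.
\end{defn}

An equivalence class is a combinatorial object, classically described by a planar graph called the line-complex \cite[Chapter~7]{GO}. Epstein and Rempe-Gillen \cite{ER} asked whether the order is always invariant. This is so when the order is infinite, and when $\#S(f)\le 2$ \cite[Proposition~2.3]{ER}. To state their main positive result, and ours, define for a regular value $w$
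\[ \Sigma_f(r,w):=\sum_{\substack{f(z)=w\\ 1\le|z|\le r}}\frac{1}{z^2f'(z)^2}
\qquad\text{and}\qquad
A_f(r,w):=\sum_{\substack{f(z)=w\\ 1\le|z|\le r}}\frac{1}{|z|^2|f'(z)|^2}. \]
The function $f\in\classS$ has the \emph{area property} if $A_f(r,w)$ stays bounded as $r\to\infty$; see \cite[Proposition~4.3]{ER}. By \cite[Theorem~1.4]{ER}, the area property implies invariance of order. In the other direction, Bishop \cite{B} constructed a function with three singular values whose order is not invariant. Our purpose is to locate the boundary between these two results.

\subsection*{A necessary and sufficient condition}
Invariance does not require a bounded sum, and it does not require absolute values.

\begin{thm}[Characterization of invariance]\label{thm:signed}
For $f\in\classS$ of finite order, the following are equivalent.
\begin{enumerate}[\normalfont(a)]
\item The order of $f$ is invariant.
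\item For every $g$ topologically equivalent to $f$ and every extremal sequence $(r_n)$ for $g$,
\begin{equation}\label{eqn:signed}
\Sigma_g(r_n,w)=o(\log r_n)\qquad\text{for all }w\in\C\setminus S(g).
\end{equation}
\item Every $g$ topologically equivalent to $f$ has at least one extremal sequence that satisfies~\eqref{eqn:signed}.
\end{enumerate}
\end{thm}

\subsection*{The density property}
Restoring the absolute values gives a condition that involves $f$ alone. We say that $f$ has the \emph{density property} if
\[ A_f(r,w)=o(\log r)\qquad\text{as }r\to\infty. \]
This does not depend on $w$, and the bound $O(\log r)$ holds for every $f\in\classS$ (Lemma~\ref{lem:area}).

Without the density property, the order may still be invariant because the terms of $\Sigma_f$ cancel. However, a small change always destroys this cancellation. The function $(f-w)^2$ has a simple critical point, with critical value $0$, at each point of $f^{-1}(w)$. A \emph{splitting} of $f$ is a function in $\classS$ obtained by moving the critical values of some of these points to a common nearby position. The precise definition is in Section~\ref{sec:criteria}.

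\begin{thm}[The density property and its converse]\label{thm:density}
Let $f\in\classS$ have finite order, and let $w$ be a regular value.
\begin{enumerate}[\normalfont(a)]
\item If $f$ has the density property, then $f$ and all its splittings have invariant order.
\item If $A_f(r_n,w)\ne o(\log r_n)$ for some extremal sequence, then $f$ has a splitting at $w$ whose order is not invariant.
\end{enumerate}
In particular, a function of regular growth has the density property if and only if all its splittings have invariant order.
\end{thm}

\subsection*{The combinatorial threshold}
Since the question is combinatorial, one would like a criterion that can be read off from the graph. We use the following variant of the line-complex. A \emph{rose} $R$ for $f$ is a union of polygonal Jordan curves, the \emph{petals}, one around each singular value, which have disjoint interiors and meet only at a common regular value $w_0$. Then $\Gamma:=f^{-1}(R)$ is a connected plane graph with vertex set $f^{-1}(w_0)$. If $f$ has finite order, then $\Gamma$ has finitely many ends.

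Fix a vertex $v_0$ and an end of $\Gamma$. There are infinitely many vertices whose removal separates the end from $v_0$ (see Section~\ref{sec:beads}). List them in order as $v_1,v_2,\dots$, and let $\Gamma_n$ be the component of $\Gamma\setminus\{v_n\}$ that contains the end. We call $\Gamma_n\setminus\Gamma_{n+1}$ the $n$-th \emph{bead} of this end.

\begin{defn}[Functions with controlled beads]
Let $s\colon\N\to[1,\infty)$ be nondecreasing. A function $f\in\classS$ of finite order belongs to $\classS(s)$ if, for some choice of $R$ and $v_0$, the $n$-th bead of each end has at most $s(n)$ edges for all large $n$.
\end{defn}

Every $f\in\classS$ of finite order belongs to $\classS(s)$ for some $s$.

\begin{thm}[The threshold for invariance of order]\label{thm:threshold}
The order is invariant for every $f\in\classS(s)$ if and only if
\begin{equation}\label{eqn:threshold}
\log s(n)=o\bigl(\sqrt{\log n}\bigr).
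\end{equation}
More precisely:
\begin{enumerate}[\normalfont(a)]
\item If \eqref{eqn:threshold} holds, then every $f\in\classS(s)$ has the density property.
\item If \eqref{eqn:threshold} fails, then $\classS(s)$ contains a function with three singular values whose order is not invariant.
\end{enumerate}
\end{thm}

Part (a) covers functions that do not have the area property; see Section~\ref{sec:comments}. Part (b) strengthens Bishop's theorem, and its proof is independent of his.

\subsection*{Earlier work}
Beads of bounded size occur in the classical theory of line-complexes with periodic ends \cite[Chapter~7]{GO}, and in the trees studied by Cui \cite{C}. In Bishop's example, the branches grow exponentially with their distance along the spine.

Theorem~\ref{thm:density}(a) is a direct consequence of the classical inequalities behind the Teichm\"uller--Wittich Theorem \cite[Chapter~V, \S6]{LV}. The sum $\Sigma_f$ is a truncation of the pushforward of $dz^2/z^2$, which is studied in \cite[Section~6]{ER}; we relate it to the order by the Ahlfors--Bers variational formula. Bounding area by many thin annuli goes back to Carleman, and a squared logarithm arises in a similar way in the work of Jones and Makarov \cite{JM}. Lin and Rohde \cite{LR} use annuli that cross a welded tree. That gluing with a shift creates spirals, which can change the conformal type, is known from work of Volkovyskii and Oikawa; see \cite{O}.

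\subsection*{Structure of the article}
Section~\ref{sec:prelim} collects distortion estimates. Theorems~\ref{thm:signed} and~\ref{thm:density} are proved in Section~\ref{sec:criteria}, and the two halves of Theorem~\ref{thm:threshold} in Sections~\ref{sec:beads} and~\ref{sec:example}. Section~\ref{sec:comments} contains some complements.

\subsection*{Basic notation}
We write $\D$ for the unit disc, $\HH$ for the upper half-plane, and $\areacyl$ for area in the metric $|dz|/|z|$. If $D$ is a disc, then $2D$ is the concentric disc of twice the radius. The letters $c$ and $C$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$. A quasiconformal map of $\C$ is \emph{normalized} if it fixes $0$ and $1$. We use freely that quasiconformal maps of $\C$ are quasisymmetric and satisfy H\"older estimates \cite{A,LV}.

We need two forms of the Denjoy--Carleman--Ahlfors Theorem \cite[Chapter~5]{GO}. A function of finite order has finitely many logarithmic singularities; and if a set $\{|f|>a\}$ has at least two components, then $\lambda_f(r)\ge\log r-O(1)$.

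\section{Distortion estimates}\label{sec:prelim}

\subsection*{Sums and areas}
\begin{lem}[Inverse branches]\label{lem:area}
Let $f\in\classS$.
\begin{enumerate}[\normalfont(a)]
\item Let $D$ be a disc with $2D\cap S(f)=\emptyset$. All branches $\beta$ of $f^{-1}$ on $2D$, with at most one exception, omit $0$. For these, $|\beta'/\beta|^2\asymp\areacyl\beta(D)$ on $D$, and the sets $\beta(D)$ that meet a given circle $\{|z|=r\}$ have uniformly bounded total cylindrical area.
\item If $K\subset\C\setminus S(f)$ is compact with nonempty interior, then, locally uniformly in the regular value $w$,
\[ 1+A_f(r,w)\asymp 1+\areacyl\bigl(f^{-1}(K)\cap\{1\le|z|\le r\}\bigr). \]
\end{enumerate}
\end{lem}
\begin{proof}
The branches have disjoint images. If $\beta$ omits $0$, then $\log\beta$ is univalent and its image contains no vertical segment of length $2\pi$. By Koebe's theorems, $|\beta'/\beta|$ is bounded on $D$ and varies there by a bounded factor. In particular, $\beta(D)$ has bounded cylindrical diameter. This gives (a). Since $\beta'/\beta=1/(zf'(z))$, part (b) follows by using finitely many overlapping discs in the connected set $\C\setminus S(f)$.
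\end{proof}

\subsection*{Quasiconformal maps and the order}
We use the following fact from \cite[Observation~1.10 and Proposition~2.3]{ER}. \emph{If $f,g\in\classS$ are topologically equivalent, then $\psi\circ f=g\circ\phi$ with $\phi$ and $\psi$ quasiconformal, where $\psi$ is conformal near $\infty$, near $S(f)$, and near any further prescribed finite set.} After precomposing $g$ with an affine map, we may take $\phi$ to be normalized.

Suppose, more generally, that $g$ is entire, $\phi$ is quasiconformal, and
\begin{equation}\label{eqn:related}
1+\log_+|g\circ\phi|\asymp 1+\log_+|f|.
\end{equation}
By quasisymmetry, $\phi(\{|z|<r\})$ lies between two discs about $0$ with radii comparable to $|\phi(r)|$, for large $r$. Hence
\begin{equation}\label{eqn:order}
\frac{1}{\rho(g)}=\liminf_{r\to\infty}\frac{\log|\phi(r)|}{\lambda_f(r)}.
\end{equation}

\begin{lem}[Radial distortion]\label{lem:radial}
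Let $\phi$ be normalized and $K$-quasiconformal, with complex dilatation supported on $E$. Then, for $r\ge1$,
\[ \bigl|\log|\phi(r)|-\log r\bigr|\le\frac{K-1}{2\pi}\,\areacyl\bigl(E\cap\{1<|z|<r\}\bigr)+C(K). \]
\end{lem}
\begin{proof}
Normalize moduli so that $\{1<|z|<r\}$ has modulus $\log r$. Its image has modulus $\log|\phi(r)|+O(1)$, by quasisymmetry. Let $\kappa(x)$ be the mean over $\{|z|=x\}$ of the dilatation quotient of $\phi$. By the length-area method \cite[Chapter~V, \S6]{LV}, the modulus of the image lies between $\int_1^r\kappa(x)^{-1}\,dx/x$ and $\int_1^r\kappa(x)\,dx/x$. Now use $1/\kappa\ge2-\kappa$.
\end{proof}

\begin{lem}[First variation of the order]\label{lem:variation}
Let $f\in\classS$ have finite order, with extremal sequence $(r_n)$. Let $(\mu_t)_{t\in\D}$ be a holomorphic family of Beltrami coefficients with $\|\mu_t\|_\infty\le|t|$, let $\dot\mu$ be its derivative at $0$, and let $\phi_t$ be the normalized solutions. Set
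\[ I(r):=\frac1\pi\iint_{1<|z|<r}\frac{\dot\mu(z)}{z^2}\,dx\,dy. \]
If $|t|\le1/4$, and $g$ is an entire function that satisfies \eqref{eqn:related} with $\phi=\phi_t$, then
\[ \frac{\rho(f)}{\rho(g)}\le1+\liminf_{n\to\infty}\frac{\re(tI(r_n))}{\log r_n}+C|t|^2, \]
where $C$ is an absolute constant.
\end{lem}
\begin{proof}
Fix $r\ge4$. The function $h(t):=\log(\phi_t(r)/r)$, with $h(0)=0$, is holomorphic. By Lemma~\ref{lem:radial}, $|\re h|\le C\log r$ for $|t|\le1/2$. The Borel--Carath\'eodory inequality gives
\[ |h(t)-th'(0)|\le C|t|^2\log r\qquad(|t|\le1/4). \]
By the variational formula \cite[Chapter~V]{A},
\[ h'(0)=\frac1\pi\iint_\C\dot\mu(z)\,\frac{r-1}{z(z-1)(r-z)}\,dx\,dy. \]
On $\{2<|z|<r/2\}$, the kernel is $z^{-2}(1+O(1/|z|+|z|/r))$. On the rest of the plane, its modulus has bounded integral. So $h'(0)=I(r)+O(1)$, and the claim follows from \eqref{eqn:order}.
\end{proof}

\subsection*{Whitney squares}
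By a \emph{Whitney square} we mean a set
\[ W=[k2^j,(k+1)2^j]\times[2^j,2^{j+1}]\subset\HH\qquad(k\in\Z,\ j=0,1,2,\dots). \]
Its \emph{size} is $|W|:=2^j$. Let $G\colon\HH\to\C\setminus\{z_0\}$ be univalent, and measure diameters and areas in one of the metrics
\[ \frac{|dz|}{|z-z_0|}\qquad\text{or}\qquad\frac{r\,|dz|}{r^2+|z-z_0|^2}\quad(r>0). \]
The \emph{weight} of $W$ is $\omega(W):=(\area G(W))^{1/2}$.

\begin{lem}[Weights control diameters]\label{lem:whitney}
We have $\diam G(W)\le C\omega(W)$.

Suppose also that $G$ extends continuously to $\R$, that $f\in\classS$, and that $w_0:=f(z_0)$ is a regular value. Assume that $f\circ G$ has a real period, and takes the value $w_0$ at finitely many real points per period. If $x$ is such a point, $G(x)\ne z_0$, and $x+i\in W$, then
\[ \diam G([x,x+i])\le C\omega(W). \]
The constants depend only on $f\circ G$, $w_0$ and $S(f)$.
\end{lem}
\begin{proof}
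As in Lemma~\ref{lem:area}, $|G'|$ and $|G-z_0|$ vary by a bounded factor on sets of bounded hyperbolic diameter. Hence so does the norm of $G'$ in either metric, which gives the first claim.

Choose a disc $D$ about $w_0$ with $2D\cap S(f)=\emptyset$, and $\eta\in(0,1)$, independent of $x$, such that $f\circ G$ maps $[x,x+i\eta]$ into $D$. On this segment, $G=\beta\circ(f\circ G)$, where $\beta$ is the branch of $f^{-1}$ on $2D$ with $\beta(w_0)=G(x)$. This branch omits $z_0$. By Koebe's theorems, $\diam\beta(D)$ is therefore bounded by a multiple of the norm of $G'(x+i\eta)$. The norm of $G'$ is comparable to $\omega(W)$ on all of $[x+i\eta,x+i]$, and the second claim follows.
\end{proof}

\section{Criteria for invariance of order}\label{sec:criteria}

\subsection*{The signed sums}
Let $g\in\classS$, and let $\nu$ be supported on a compact subset of $\C\setminus S(g)$, with $\|\nu\|_\infty\le1$. Let $\psi_t$ and $\phi_t$ be the normalized maps with dilatations $t\nu$ and $t\cdot(\nu\circ g)\overline{g'}/g'$. Then $\psi_t\circ g\circ\phi_t^{-1}$ is entire and topologically equivalent to $g$. Lemma~\ref{lem:variation} applies, and the substitution $w=g(z)$ shows that
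\begin{equation}\label{eqn:pairing}
I(r)=\frac1\pi\int\nu(w)\,\Sigma_g(r,w)\,d\!\area(w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Suppose that (b) fails for some $g$, $(r_n)$ and $w$. Passing to a subsequence, we may assume that $\Sigma_g(r_n,w)/\log r_n\to b\ne0$. Let $\nu$ be the indicator function of a disc about $w$ of small radius $\eta$. By \eqref{eqn:pairing}, Lemma~\ref{lem:area}(a) and the mean value property of the functions $(\beta'/\beta)^2$,
\[ I(r)=\eta^2\,\Sigma_g(r,w)+O(1). \]
For a suitable small $t$ we have $\eta^2\re(tb)+C|t|^2<0$. By Lemma~\ref{lem:variation}, the order of $\psi_t\circ g\circ\phi_t^{-1}$ then exceeds $\rho(g)$. So (a) implies (b), and clearly (b) implies (c).

Assume (c), and let $\psi\circ f=g\circ\phi$, where the dilatation $\mu$ of $\psi$ has compact support in $\C\setminus S(f)$ and $k:=\|\mu\|_\infty<1$. Let $m$ be large. For $0\le j\le m$, let $f_j$ be the deformation of $f$ obtained as above from the dilatation $(j/m)\mu$. Then $f_0=f$ and $\rho(f_m)=\rho(g)$.

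By the composition formula for dilatations, $f_{j+1}$ is the deformation of $f_j$ by a dilatation $t\nu_j$, where $t=1/(m(1-k^2))$, $\|\nu_j\|_\infty\le1$, and $\nu_j$ has compact support in $\C\setminus S(f_j)$. Take the extremal sequence for $f_j$ provided by (c). By \eqref{eqn:pairing}, Lemma~\ref{lem:area}(b) and dominated convergence, $I(r_n)=o(\log r_n)$. So $\rho(f_j)/\rho(f_{j+1})\le1+Ct^2$, and hence
\[ \frac{\rho(f)}{\rho(g)}\le\left(1+\frac{C}{m^2(1-k^2)^2}\right)^{m}. \]
Letting $m\to\infty$ gives $\rho(f)\le\rho(g)$. The roles of $f$ and $g$ can be exchanged, so (a) holds.
\end{proof}

\subsection*{Splittings}
Let $w$ be a regular value of $f\in\classS$. Replacing $f$ by a large multiple of $f-w$, we may assume that $w=0$ and that all singular values have modulus greater than $2$. For $z\in f^{-1}(0)$, let $V_z$ be the component of $f^{-1}(\D)$ that contains $z$. Then $F:=f^2$ maps $V_z$ onto $\D$ with degree two.

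Let $\chi(\xi):=1-|\xi|$. For $t\in\D$, the map $\xi\mapsto\xi+t\chi(\xi)$ is a quasiconformal homeomorphism of $\overline\D$ that fixes the boundary and takes $0$ to $t$. Given $J\subset f^{-1}(0)$, define
\[ F_t:=\begin{cases}F+t\,\chi\circ F&\text{on }\bigcup_{z\in J}V_z,\\ F&\text{elsewhere.}\end{cases} \]
This map is quasiregular. Its dilatation $\mu_t$ is holomorphic in $t$, and $|\mu_t|\le|t|/(2-|t|)\le|t|$. With $\phi_t$ the normalized solution, we call the entire function
\[ g_t:=F_t\circ\phi_t^{-1} \]
a \emph{splitting} of $f$ at $w$. It satisfies \eqref{eqn:related}, and $S(g_t)\subset\{0,t\}\cup\{a^2\colon a\in S(f)\}$.

For fixed $J$, the functions $g_t$ with $t\ne0$ are all topologically equivalent. Indeed, let $\theta$ be a homeomorphism that is the identity outside $\D$, fixes $0$, and takes $t$ to $t'$. On each $\overline{V_z}$, the maps $\theta\circ F_t$ and $F_{t'}$ are double covers of $\overline\D$ with the same branch value and the same boundary values. So they differ by a homeomorphism of $\overline{V_z}$ that fixes the boundary.

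\begin{proof}[Proof of Theorem~\ref{thm:density}]
Suppose that $f$ has the density property, and let $h$ be topologically equivalent to $f$ or to $g_t$. Then $h\circ\phi=\psi\circ f$ or $h\circ\phi=\psi\circ F_t$, respectively, with $\phi$ and $\psi$ quasiconformal. We may choose $\psi$ conformal near $\infty$, near $S(f)$ and near $\{a^2\colon a\in S(f)\}$. In both cases, the dilatation of $\phi$ is then supported on $f^{-1}(K)$ for a compact set $K\subset\C\setminus S(f)$. Lemmas~\ref{lem:area} and~\ref{lem:radial} give $\log|\phi(r)|\sim\log r$, so $\rho(h)=\rho(f)$ by \eqref{eqn:order}. This proves (a).

For (b), we compute $I(r)$ for a splitting. On $V_z$, with $z\in J$, we have $\dot\mu=\bar\partial(\chi\circ F)/F'$. The function $\chi\circ F$ vanishes on $\partial V_z$ and equals $1$ at $z$. If $0\notin\overline{V_z}$, then Stokes' Theorem gives
\[ \frac1\pi\int_{V_z}\frac{\dot\mu(\zeta)}{\zeta^2}\,d\!\area(\zeta)=-\operatorname*{Res}_{\zeta=z}\frac{1}{\zeta^2F'(\zeta)}=-\frac{a_z}{2},\qquad\text{where }a_z:=\frac{1}{z^2f'(z)^2}. \]
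By Lemma~\ref{lem:area}(a), it follows that
\[ I(r)=-\frac12\sum_{z\in J,\ 1\le|z|\le r}a_z+O(1). \]
Every $a\in\C$ satisfies $|a|\le\sum_{\sigma^4=1}\max(0,\re(\sigma a))$. So the hypothesis provides $\sigma\in\{\pm1,\pm i\}$ such that, for $J:=\{z\ne0\colon f(z)=0,\ \re(\sigma a_z)>0\}$,
\[ \re(\sigma I(r_n))\le-c\log r_n \]
along a subsequence. By Lemma~\ref{lem:variation}, $\rho(g_{\sigma\tau})>\rho(f)$ for all small $\tau>0$. On the other hand, $\rho(g_t)\to\rho(f)$ as $t\to0$, by Lemma~\ref{lem:radial} and \eqref{eqn:order}. Hence the topologically equivalent functions $g_t$, $t\ne0$, do not all have the same order.
\end{proof}

\section{Small beads imply the density property}\label{sec:beads}

\subsection*{The structure of an end}
Let $f\in\classS$ have finite order, and let $\Gamma=f^{-1}(R)$ be as in the introduction. Each edge has on one side a face lying over the unbounded component of $\C\setminus R$. We call these faces \emph{tracts}; they are unbounded. On its other side, the edge has a face lying over the interior of a petal, whose boundary is a cycle or a bi-infinite line.

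A simple cycle in $\Gamma$ therefore surrounds no edge, and so bounds a face. Thus $\Gamma$ consists of the above cycles and lines, joined at vertices in a tree-like pattern. In particular, each end is separated from $v_0$ by infinitely many vertices. The unbounded faces correspond to the logarithmic singularities, so they are finite in number. The ends are separated from each other by unbounded faces, so there are finitely many ends, and only finitely many beads are infinite.

Fix an end, and let $n$ be large. The edges at $v_n$ that lead into $\Gamma_n$ are either two edges of a cycle or one edge of a line. Start at the two corners at $v_n$ that flank these edges, and follow the boundaries of the corresponding faces into $\Gamma_n$. Both walks run along the $n$-th bead, use each edge at most twice, and arrive at the corresponding corners at $v_{n+1}$. So the end lies between two boundary rays of unbounded faces, possibly of the same face. Every boundary ray of an unbounded face arises in this way from some end.

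Parametrize the two faces by conformal maps $G^+$ and $G^-$ on $\HH$ such that $f\circ G^\pm$ has primitive period $1$. They extend continuously to $\R$. The two corners at $v_n$ correspond to points $x_n^\pm\in\R$, which belong to a periodic discrete set. After reflecting one half-plane, which does not affect Lemma~\ref{lem:whitney}, both sequences are increasing. If $f\in\classS(s)$, then for large $n$
\begin{equation}\label{eqn:spacing}
G^+(x_n^+)=v_n=G^-(x_n^-)\qquad\text{and}\qquad c\le x_{n+1}^\pm-x_n^\pm\le Cs(n).
\end{equation}

\subsection*{Loss of area from one scale to the next}
Let $f\in\classS(s)$, and translate so that $v_0=0$. We define weights using the spherical metric $r|dz|/(r^2+|z|^2)$, whose total area is $\pi$. \emph{All constants below are independent of $r$.}

If a Jordan curve of diameter $d$ has $0$ and $\infty$ on the same side, then its other side has area at most $Cd^2$. Indeed, for small $d$ the curve lies in a cap of radius $d$. This cap omits $0$ or $\infty$, and hence contains the side in question.

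Let $N$ be a large power of two. Let $S$ be the least power of two with $S\ge\max(S_0,s(4N))$, where $S_0$ is a large constant. For an interval $I=[a,b]$ of indices and a power of two $t\ge2$, set
\[ m(I,t):=\sum\omega(W)^2. \]
The sum is over the Whitney squares of size less than $t$, in both half-planes, whose projections to $\R$ meet $[x_a^\pm,x_b^\pm]$.

\begin{lem}[Loss of area]\label{lem:loss}
Let $t':=tS^4$ and $I':=[a-t',b+t']$. If $I'\subset[N/2,4N]$, then
\[ m(I,t)\le\left(1-\frac{c}{\log S}\right)m(I',t'). \]
\end{lem}
\begin{proof}
We first find places where the end can be crossed by short paths. For $n\in I'$, let $c_n$ be the total weight of the squares of size less than $t$, in both half-planes, whose projections contain $x_n^\pm$. Their sizes add up to at most $4t$, so by the Cauchy--Schwarz inequality
\[ c_n^2\le4t\sum\frac{\omega(W)^2}{|W|}, \]
with the sum taken over these squares. By \eqref{eqn:spacing}, a given $W$ occurs for at most $C|W|$ indices. Hence $\sum_{n\in I'}c_n^2\le Ct\,m(I',t)$.

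Let $P:=tS^2$. In each interval $[2\ell P,(2\ell+1)P)$ contained in $I'$, choose an index $n_\ell$ that minimizes $c_n$. Then $P\le n_{\ell+1}-n_\ell\le3P$, the interval $I$ lies between the first and the last of the $n_\ell$, and
\begin{equation}\label{eqn:low}
\sum_\ell c_{n_\ell}^2\le CS^{-2}\,m(I',t').
\end{equation}

Let $Q_\ell^\pm\subset\overline\HH$ be the square with base $[x_{n_\ell}^\pm,x_{n_{\ell+1}}^\pm]$. Its side length is between $ctS^2$ and $CtS^3$, and so is strictly between $t$ and $t'$ if $S_0$ is large. The three upper sides of $Q_\ell^+$ and of $Q_\ell^-$ are mapped by $G^+$ and $G^-$ to two arcs that form a Jordan curve $\gamma_\ell$.

This curve meets $\Gamma$ only at the vertices $v_n$ with $n\in\{n_\ell,n_{\ell+1}\}$. At each of them, it separates the edges leading into $\Gamma_n$ from the other edges. As $\Gamma_{n_{\ell+1}}$ is unbounded, it lies outside $\gamma_\ell$. So the beads between the two vertices lie inside, as do the images of the interiors of $Q_\ell^\pm$, while $v_0=0$ lies outside.

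Let $b_\ell$ be the total weight of the Whitney squares of size at least $t$ that meet the three upper sides of $Q_\ell^\pm$. There are at most $C\log S$ of these squares. Such a square is no larger than $Q_\ell^\pm$, and its projection meets the base of $Q_\ell^\pm$. So it occurs for at most three values of $\ell$. It is counted in $m(I',t')$ but not in $m(I,t)$. Thus
\begin{equation}\label{eqn:high}
\sum_\ell b_\ell^2\le C\log S\cdot\bigl(m(I',t')-m(I,t)\bigr).
\end{equation}

By Lemma~\ref{lem:whitney}, $\diam\gamma_\ell\le C(b_\ell+c_{n_\ell}+c_{n_{\ell+1}})$, and the area inside $\gamma_\ell$ is at most $C(\diam\gamma_\ell)^2$. Every square counted in $m(I,t)$ either lies in some $Q_\ell^\pm$ or is counted in some $c_{n_\ell}$. By \eqref{eqn:low} and \eqref{eqn:high},
\[ m(I,t)\le C_1\log S\cdot\bigl(m(I',t')-m(I,t)\bigr)+C_1S^{-2}\,m(I',t'), \]
where $C_1$ does not depend on $S_0$. If $C_1S_0^{-2}\le1/2$, this yields
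\[ m(I,t)\le\frac{C_1\log S+1/2}{C_1\log S+1}\,m(I',t').\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
By \eqref{eqn:threshold}, $\log S=o(\sqrt{\log N})$. Start with $I=[N,2N]$ and $t=2$, and apply Lemma~\ref{lem:loss} for as long as $t'\le\sqrt N$. For large $N$, there are at least $\log N/(9\log S)$ steps, and each endpoint moves by at most $2\sqrt N$ in total. So, for some $t\le\sqrt N$,
\begin{equation}\label{eqn:decay}
m([N,2N],2)\le\eps_N\cdot m([N/2,4N],t),\qquad\eps_N:=\exp\left(-\frac{c\log N}{(\log S)^2}\right)\to0.
\end{equation}
A square counted on the right projects into $[x_{N/4}^\pm,x_{8N}^\pm]$, so it is counted for a bounded number of powers of two $N$. As the sphere has area $\pi$, summing \eqref{eqn:decay} over the powers of two $N\ge N_0$ gives a total of at most $C\sup_{N\ge N_0}\eps_N$.

The images of the Whitney squares of size $1$, in all tracts, together form a set $f^{-1}(K)$, where $K$ is a compact annulus of regular values. Taking all ends into account, we have estimated all but finitely many of these squares. The remaining ones have bounded images, whose spherical area tends to zero as $r\to\infty$. Since $N_0$ is arbitrary, the spherical area of $f^{-1}(K)$ tends to zero as $r\to\infty$.

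Consequently, the Euclidean area of $f^{-1}(K)\cap\{|z|\le r\}$ is $o(r^2)$. This statement does not depend on the choice of origin. Summing over dyadic annuli and using Lemma~\ref{lem:area}(b), we obtain $A_f(r,w)=o(\log r)$. By Theorem~\ref{thm:density}(a), the order of $f$ is invariant.
\end{proof}

\section{Counterexamples at the threshold}\label{sec:example}

We shall construct a function with two singular values and small beads that violates the density property, and then split it.

\subsection*{Combs}
Let $L\ge2$ be a power of two, and let $\Lambda\ge3L$ be an integer. For $0\le j<\Lambda$, define
\[ k(j):=\min\left(2j,\ j+L,\ \left\lfloor\frac{\Lambda+j}{2}\right\rfloor\right). \]
The minimum is attained by the first term for $j\le L$, by the second for $L\le j\le\Lambda-2L$, and by the third for $j\ge\Lambda-2L$. We have $j\le k(j)<\Lambda$ and $0\le k(j+1)-k(j)\le2$, and $k$ takes each value at most twice.

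The \emph{comb} with parameters $(\Lambda,L)$ is the following plane tree. Its spine is a horizontal path with edges $e_n$, $|n|<3^\Lambda$. For $3^j\le n<3^{j+1}$, attach a path with $(3^{k(j)-j}-1)/2$ edges above the right endpoint of $e_n$, and a path of the same length below the left endpoint of $e_{-n}$. We call these paths \emph{teeth}. Each tooth has fewer than $3^L$ edges, and the comb is symmetric under a half-turn.

Give each edge length $1$. Along the lower side of the comb, the distance from the midpoint of $e_0$ to the midpoint of $e_n$, $n\ge1$, is $n$. Along the upper side it is $p(n)$, where
\[ p(1)=1\qquad\text{and}\qquad p(n+1)=p(n)+3^{k(j)-j}\quad(3^j\le n<3^{j+1}). \]
Since $p(3^{j+1})=1+2\sum_{h\le j}3^{k(h)}$, the properties of $k$ give
\begin{equation}\label{eqn:p}
3^{k(j)-2}\le p(n)<2\cdot3^{k(j)+1}\qquad(3^j\le n\le3^{j+1}).
\end{equation}
The upper and lower sides of the comb have the same length, which is less than $3^{\Lambda+1}$.

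\subsection*{The entire function}
Let $\LL$ be an infinite set of integers $\Lambda$, each with a parameter $L=L_\Lambda$ as above. We form a tree $T$ by inserting the corresponding combs into a bi-infinite path. Glue the upper and the lower half-plane to the two sides of $T$ by arclength, with the integers going to vertices and with $0$ going to the same vertex from both sides. We place the comb with index $\Lambda$ so that both its sides correspond to an interval with left endpoint $3^{\Lambda+4}$. Outside these intervals, the two half-planes are then glued by the identity.

The result is a topological plane $X$. Since $T$ is bipartite, the formula $\cos\pi\zeta$ on the two half-planes defines a branched covering $f\colon X\to\C$, branched only over $\pm1$. We give $X$ the conformal structure that makes $f$ holomorphic, and identify it with $\C$ or $\D$.

The complement in $\C$ of the above intervals embeds conformally in $X$. Let $B_\Lambda$ be the disc with centre $3^{\Lambda+4}$ and radius $3^{\Lambda+2}$. The discs $2B_\Lambda$ are disjoint, and the embedding is univalent on each annulus $2B_\Lambda\setminus\frac13\overline{B_\Lambda}$. By Koebe's theorems, its restriction to $\partial B_\Lambda$ is uniformly quasisymmetric, and so has a uniformly quasiconformal extension to $B_\Lambda$. We obtain a quasiconformal homeomorphism $\Phi\colon\C\to X$ that is conformal outside the discs $B_\Lambda$.

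Hence $X=\C$, and we may assume that $\Phi$ is normalized. Thus $f\in\classS$, with $S(f)=\{\pm1\}$, and $f(\Phi(\zeta))=\cos\pi\zeta$ outside the discs. The circles $\{|\zeta|=2\cdot3^m\}$ avoid the discs, so the maximum principle and quasisymmetry give
\begin{equation}\label{eqn:growth}
\lambda_f(|\Phi(x)|)=\log x+O(1)\qquad\text{as }x\to+\infty.
\end{equation}
In particular, $f$ has finite order.

\subsection*{The central edge is large}
Let $z_\Lambda$ be the midpoint of $e_0$ in the comb with index $\Lambda$, so that $f(z_\Lambda)=0$. The picture behind the next estimate is that the teeth make the spine wind about $\Lambda/L$ times around $z_\Lambda$, in turns of relative width about $1/L$.

\begin{prop}[Size of the central edge]\label{prop:central}
There is an absolute constant $C$ such that
\[ \Delta:=\log|z_\Lambda f'(z_\Lambda)|\le C\left(1+\frac{\Lambda}{L^2}\right). \]
\end{prop}
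\begin{proof}
Let $G^+,G^-\colon\overline\HH\to\C$ parametrize the two half-planes in $X$, after a translation and, for the lower one, a half-turn, so that $G^\pm(0)=z_\Lambda$. Then $f\circ G^\pm$ is $\sin\pi\zeta$ up to sign, and
\begin{equation}\label{eqn:gluing}
G^\pm(p(n))=G^\mp(-n)\qquad(1\le n<3^\Lambda).
\end{equation}
Define weights using the metric $|dz|/|z-z_\Lambda|$. Let $E$ be the sum of $\omega(W)^2$ over the Whitney squares in $\{|\zeta|\le3^{\Lambda+1}\}$, in both half-planes.

The images of these squares lie in $\Phi(B_\Lambda)$, whose diameter is comparable to $|z_\Lambda|$. On these images $|f|>1$, so by Koebe's theorem their distance from $z_\Lambda$ is at least $1/(4|f'(z_\Lambda)|)$. Hence
\begin{equation}\label{eqn:energy}
E\le2\pi\Delta+C.
\end{equation}
Now set
\[ u_j:=\log|G^+(3^ji)-z_\Lambda|+\log|G^-(3^ji)-z_\Lambda|. \]
The points $G^\pm(3i)$ are obtained by continuing a branch of $f^{-1}$ from $0$ along fixed segments of the imaginary axis. So $u_1\le-2\log|f'(z_\Lambda)|+C$ by Koebe's theorems. Also, $\log|G^\pm-z_\Lambda|$ changes by a bounded amount between $3^{\Lambda-1}i$ and $2\cdot3^{\Lambda+2}i$. The image of the latter point lies outside $\Phi(2B_\Lambda)$, so $u_{\Lambda-1}\ge2\log|z_\Lambda|-C$ by quasisymmetry. Therefore
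\begin{equation}\label{eqn:drop}
2\Delta\le u_{\Lambda-1}-u_1+C.
\end{equation}

\begin{claim}\label{claim:network}
$\displaystyle\sum_{j=1}^{\Lambda-2}|u_{j+1}-u_j|^2+\sum_{j=1}^{\Lambda-1}|u_{k(j)}-u_j|^2\le CE$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:network}]
The bound on the first sum is immediate from Lemma~\ref{lem:whitney}. For the second, fix $j$ and write $k=k(j)$. For each $n\in[3^j,3^{j+1})$, consider the polygonal paths
\[ 3^ki\ \to\ p(n)+3^ki\ \to\ p(n)\qquad\text{and}\qquad-n\ \to\ -n+3^ji\ \to\ 3^ji. \]
By \eqref{eqn:gluing}, their images under $G^+$ and $G^-$, respectively, together join $G^+(3^ki)$ to $G^-(3^ji)$. By Lemma~\ref{lem:whitney}, the change of $\log|z-z_\Lambda|$ between these two points is at most $C$ times the total weight of the squares that the paths meet. We average over $n$. If $\theta(W)$ denotes the proportion of $n$ for which $W$ is met, then the change is at most $C\sum\theta(W)\omega(W)$.

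We show that $\sum\theta(W)^2\le C$. By \eqref{eqn:p}, the horizontal segments meet only a bounded number of squares altogether. Consider the remaining squares of a given size $2^h\le3^k$ in the first half-plane. Their values $\theta(W)$ add up to at most $2$. The $2\cdot3^j$ points $p(n)$ are $3^{k-j}$ apart, so $\theta(W)\le2^h3^{-k}+3^{-j}$. Summing over $h$, we get a contribution of at most $C(1+k3^{-j})$, which is bounded because $k\le2j$. The second half-plane is treated in the same way, with $j$ in place of $k$.

By the Cauchy--Schwarz inequality, the square of the change is at most $C\sum\omega(W)^2$, summed over all squares that are met. Exchanging $G^+$ and $G^-$ and adding, we obtain a bound of the same form for $|u_k-u_j|^2$. By \eqref{eqn:p}, the squares involved satisfy $|\zeta|\asymp3^{k(j)}$ or $|\zeta|\asymp3^j$. Since $k$ is at most two-to-one, each square is used for a bounded number of $j$.
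\end{proof}

\begin{claim}\label{claim:resistance}
$|u_{\Lambda-1}-u_1|\le C\bigl(1+\sqrt\Lambda/L\bigr)\sqrt E$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:resistance}]
Write $\bar u[a,b)$ for the average of $u_j$ over the integers $j\in[a,b)$. For $P=1,2,4,\dots,L/2$,
\[ \bar u[2P,4P)-\bar u[P,2P)=\frac1P\sum_{P\le j<2P}\left(u_{k(j)}-u_j+\frac{u_{2j+1}-u_{2j}}{2}\right). \]
By Claim~\ref{claim:network}, this has modulus at most $C\sqrt{E/P}$. Summing over $P$ gives
\[ |\bar u[L,2L)-u_1|\le C\sqrt E. \]
For $P=2,4,\dots,L$, the map $k$ takes $[\Lambda-2P,\Lambda-P)$ two-to-one onto $[\Lambda-P,\Lambda-P/2)$. So the averages over these two intervals also differ by at most $C\sqrt{E/P}$. Together with $|u_{\Lambda-1}-u_{\Lambda-2}|\le C\sqrt E$, this gives
\[ |u_{\Lambda-1}-\bar u[\Lambda-2L,\Lambda-L)|\le C\sqrt E. \]
Finally, since $k(j)=j+L$ in the middle range, telescoping yields
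\[ \bigl|\bar u[\Lambda-2L,\Lambda-L)-\bar u[L,2L)\bigr|=\frac1L\Biggl|\sum_{L\le j<\Lambda-2L}(u_{k(j)}-u_j)\Biggr|\le\frac{C\sqrt{\Lambda E}}{L}.\qedhere \]
\end{proof}

By \eqref{eqn:energy}, \eqref{eqn:drop} and Claim~\ref{claim:resistance}, we have $2\Delta\le C(1+\sqrt\Lambda/L)\sqrt{2\pi\Delta+C}+C$. This implies the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
Since \eqref{eqn:threshold} fails and $s$ is nondecreasing, there are $\eps>0$ and an infinite set $\mathcal M$ of integers such that
\[ \log s(3^m)\ge\eps\sqrt m\qquad(m\in\mathcal M). \]
Let $\LL$ be the set of integers in $\bigcup_{m\in\mathcal M}[m,2m]$. Let $L_\Lambda$ be the largest power of two not exceeding $\eps\sqrt\Lambda/4$. After discarding finitely many $m$, we have $2\le L_\Lambda\le\Lambda/3$. Moreover,
\begin{equation}\label{eqn:parameters}
\Lambda/L_\Lambda^2\le64/\eps^2\qquad\text{and}\qquad3^{L_\Lambda}\le\sqrt{s(3^\Lambda)}\qquad(\Lambda\in\LL).
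\end{equation}
Let $f$ be the function constructed above. From now on, constants may depend on $\eps$.

Let $\mathcal N(x)$ be the number of $\Lambda\in\LL$ with $3^\Lambda\le x$, and write $r=|\Phi(x)|$. By Proposition~\ref{prop:central} and \eqref{eqn:parameters}, the numbers $|z_\Lambda f'(z_\Lambda)|$ are bounded. Hence
\[ A_f(r,0)\ge c\,\mathcal N(x)-C. \]
Taking $x=3^{2m}$ with $m\in\mathcal M$, and using $\log r\asymp\log x$, we see that
\begin{equation}\label{eqn:positive}
\limsup_{r\to\infty}\frac{A_f(r,0)}{\log r}>0.
\end{equation}
Lemma~\ref{lem:radial} gives $\log r=\log x+O(\mathcal N(x)+1)$. So, by \eqref{eqn:growth},
\begin{equation}\label{eqn:excess}
\lambda_f(r)\le\log r+C\bigl(A_f(r,0)+1\bigr).
\end{equation}
As $f$ has two tracts, we also have $\lambda_f(r)\ge\log r-O(1)$.

If $\rho(f)>1$, then \eqref{eqn:excess} shows that $A_f(r_n,0)\ne o(\log r_n)$ for every extremal sequence. If $\rho(f)=1$, then every sequence is extremal, and \eqref{eqn:positive} provides one with the same property. In both cases, Theorem~\ref{thm:density}(b) gives a splitting $g$ of $f$ at $0$ whose order is finite and not invariant. Its singular values are among $0$, $t$ and the common image $a$ of $\pm1$. All three occur, since otherwise the order would be invariant.

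It remains to check that $g\in\classS(s)$. Choose a rose based at $1$, with the petals around $0$ and $t$ in $\overline\D$, and the petal around $a$ following the segment $[1,a]$. The vertices of $\Gamma$ then correspond to the half-edges of $T$. The petal around $a$ permutes cyclically the half-edges at each vertex of $T$. For each edge of $T$, one of the other two petals exchanges its halves, and the other fixes them.

Take $v_0$ on the spine, next to the vertex $0$. The separating vertices of the two ends are then the other half-edges of the spine. Outside the combs, the beads have bounded size. In the comb with index $\Lambda$, they have at most $C3^{L_\Lambda}$ edges. These beads have index $n\ge3^\Lambda$, because the comb is preceded by more than $3^\Lambda$ spine edges. By \eqref{eqn:parameters}, the $n$-th bead therefore has at most $C\sqrt{s(n)}$ edges. As $s(n)\to\infty$, this is at most $s(n)$ for large $n$.
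\end{proof}

\section{Further comments and questions}\label{sec:comments}

\subsection*{The area property can fail below the threshold}
In Section~\ref{sec:example}, let $\LL$ consist of all large integers, and take $L_\Lambda\asymp\Lambda^{1/2}(\log\Lambda)^{-1/4}$. Then $f$ and its splittings at $0$ belong to a class $\classS(s)$ that satisfies \eqref{eqn:threshold}. By Proposition~\ref{prop:central}, however,
\[ \sum_\Lambda\frac{1}{|z_\Lambda f'(z_\Lambda)|^2}\ge\sum_\Lambda\exp\bigl(-C\sqrt{\log\Lambda}\bigr)=\infty, \]
so $f$ does not have the area property. Neither do the splittings, since the H\"older estimates for $\phi_t$ in the cylindrical metric only change the constant $C$. Thus Theorems~\ref{thm:density}(a) and~\ref{thm:threshold}(a) apply to functions with three singular values that are not covered by \cite[Theorem~1.4]{ER}.

\subsection*{Diameters of beads}
The graph $\Gamma$ has bounded degree. So the order is invariant whenever the $n$-th bead of each end has diameter $o(\sqrt{\log n})$. This is also sharp. Section~\ref{sec:example} uses only the number of edges in each tooth, and so the teeth can be replaced by binary trees of depth $O(L)$.

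\subsection*{Individual graphs}
Theorem~\ref{thm:threshold} decides which bounds on the beads force invariance. It does not characterize the individual graphs for which the order is invariant. For example, the function $f$ in the proof of part~(b) has only two singular values. Its order is therefore invariant, although it violates the density property, and so the cancellation allowed by Theorem~\ref{thm:signed} does occur. We do not know whether such cancellation can be recognized from the graph in general.

\end{document}
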